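\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\boa}{\mathbf a}
\newcommand{\cz}{\mathcal Z}
\newcommand{\tG}{\tilde G}
\newcommand{\sg}{\langle\sigma\rangle}
\def\le{\leqslant}
\def\L{\Lambda}
\def\s{\sigma}
\def\i{^{-1}}

\theoremstyle{plain}
\newtheorem*{stA}{Lemma 1.1}
\newtheorem*{stB}{Lemma 1.2}
\newtheorem*{stC}{Lemma 1.5}
\newtheorem*{stD}{Lemma 1.7}
\newtheorem*{stE}{Lemma 1.10}
\newtheorem*{stF}{Lemma 1.11}
\newtheorem*{stG}{Proposition 1.12}
\newtheorem*{stH}{Corollary 1.13}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[$G$-stable pieces and a nilpotent endomorphism]{$G$-stable pieces and dimension estimates via a nilpotent endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of He's equidimensionality theorem \cite[Proposition 1.12]{H1} and of the resulting sharp form of Lusztig's dimension estimates. The equation defining He's varieties is solved explicitly, by iterating a nilpotent endomorphism. Nothing about $G$-stable pieces is assumed beyond their definition.
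\end{abstract}
\maketitle

The first two lemmas do not involve reductive groups. We work over an algebraically closed field of any characteristic, with constructible sets and restrictions of morphisms. Such a set has pure dimension $n$ if all irreducible components of its closure have dimension $n$.

\begin{stA} Let $\theta$ be an endomorphism of a group $R$, and let $N$ be a subgroup with $\theta^r(N)=\{1\}$. Let $a,b\in R$ be such that $f(n)=a\,\theta(n)\,b$ maps $N$ into $N$. Then $f^r(1)$ is the unique fixed point of $f$ in $N$.
\end{stA}

We have $f^r(n)=a'\theta^r(n)b'$ with $a',b'$ independent of $n$, so $f^r$ is constant on $N$. A fixed point must equal this constant, and $f(f^r(1))=f^r(f(1))=f^r(1)$. \qed

\begin{stB} Let $X\to Y$ be surjective, with all fibers of dimension $e$. If $X$ has pure dimension $n$, then $Y$ has pure dimension $n-e$.
\end{stB}

By the theorem on fiber dimensions, $\dim Y=n-e$, and each irreducible component of $X$ has an image of dimension at least $n-e$. These images are irreducible and cover $Y$. \qed

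\subsection*{1.3} Let $\tG$ be a linear algebraic group whose identity component $G$ is reductive, and let $D$ be a connected component of $\tG$. Choose a Borel subgroup $B$ of $G$, a maximal torus $T\subset B$, and an element $\s\in D$ normalizing both. Some power of $\s$ lies in $T$. This includes the setting of \cite{H1}, where $G$ is simply connected and $\s$ is a diagram automorphism. We fix an embedding of $\tG$ in a general linear group $GL$, and write ${}^gX=gXg\i$.

Let $\Phi\supset\Phi^+\supset I$ be the roots, positive roots and simple roots, and let $W$ be the Weyl group. An element of $W$ and a chosen representative are denoted by the same letter. For $S\subset I$, the symbols $\Phi_S$, $W_S$, $P_S$, $L_S$ denote the corresponding root subsystem, subgroup of $W$, standard parabolic subgroup and standard Levi subgroup. The unipotent radical of $P_S$ is $U_S$. The shortest coset representatives for $W/W_S$ form the set $W^S$, and ${}^SW=(W^S)\i$.

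Besides the basic structure theory of $G$, we use three standard facts. In them, $H$ is a closed subgroup of $GL$ whose identity component $H^0$ is reductive.

\smallskip
(a) If an automorphism $\tau$ of $H^0$ preserves a Borel subgroup $B'$, then every element of $H^0$ has the form $gb\tau(g)\i$ with $g\in H^0$ and $b\in B'$ \cite[Lemma 7.3]{St}.

(b) A semisimple class of $GL$ meets $H$ in finitely many $H^0$-classes, and the centralizer in $H$ of a semisimple element has reductive identity component \cite[1.27, 1.4(b)]{L2}.

(c) The unipotent elements of $H$ form finitely many $H^0$-classes \cite{L1}, \cite[I.4.1]{Sp}.

\subsection*{1.4} Fix $J\subset I$ with $\s(J)=J$, and abbreviate $P=P_J$, $L=L_J$, $V=U_J$. The elements of $D$ that normalize $P$ form the coset $P\s$, and those that also normalize $L$ form $L\s$. Let $\pi:P\sg\to L\sg$ be the projection with kernel $V$.

Let $A$ be either $\{1\}$ or the connected center $Z(L)^0$. For $w\in W$ with $\s(w)=w$, put
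\[
d(w)=\dim\Bigl(\frac{{}^wA}{A\cap{}^wA}\Bigr)^\s=\dim(A\cdot{}^wA)^\s-\dim A^\s .
\]
The two expressions agree because taking $\s$-invariants is exact on rational character groups.

A \emph{Steinberg fiber} $\boa\subset L\s$ is a fiber of $L\s\to L\s/\!/L$, that is, a common level set of the $L$-invariant regular functions. Every $L$-class in $L\s$ lies in one.

\begin{stC} Let $K\subset J$ be $\s$-stable, $M=L_K$ and $N=U_K\cap L$. Let $\boa\subset L\s$ be a Steinberg fiber.

(1) $\boa\cap M\s$ is a finite union of $M$-classes.

(2) For $n\in N$ and $m\in M\s$, we have $nm\in\boa A$ if and only if $m\in\boa A$.

(3) If $c$ is an $M$-class in $M\s$ and $A'$ is a $\s$-stable central torus of $M$, then $\dim cA'=\dim c+\dim (A')^\s$.
\end{stC}

The characteristic polynomial is constant on $\boa$, so the semisimple parts of its elements are conjugate in $GL$. Now (1) follows from 1.3(b) for $M\sg$ and 1.3(c) for the centralizers of these semisimple parts.

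The cocharacter $\sum_{\alpha\in\Phi^+\setminus\Phi_K}\alpha^\vee$ centralizes $M\s$ and contracts $N$ to $1$. Hence invariant functions agree at $nma$ and $ma$ for every $a\in A$. This gives (2).

Let $A_0$ be the identity component of $(A')^\s$. As $\s$ has finite order on $A'$, we have $A'=A_0\cdot\{a\s(a)\i;\ a\in A'\}$. The second factor preserves $c$, so $cA'=cA_0$. If $a\in A_0$ and $m,ma\in c$, then $a$ commutes with $m$, so its eigenvalues are ratios of eigenvalues of $m$. This leaves finitely many $a$. Thus $c\times A_0\to cA_0$ has finite fibers, which gives (3). \qed

\subsection*{1.6} For $w\in W^J$, let $K(w)$ be the largest subset of $J$ that $w$ maps to itself. For $S\subset J$, put $S[w]=\{\alpha\in J;\ w\alpha\in\Phi_S\}$. Since $w(J)\subset\Phi^+$, we have:

\smallskip
(a) If $\beta\in\Phi_J^+$ and $w\beta\in\Phi_S$, then $\beta\in\Phi_{S[w]}$.

(b) If $S\subset S[w]$, then $w$ permutes $\Phi_S^+$, hence $S$. So $S\subset K(w)$.

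(c) Each $y\in W_Sw$ equals $w'u$ with $w'\in W^J\cap W_Sw$ and $u\in W_{S[w]}$. Moreover $S[w']=S[w]$.
\smallskip

To see (c), let $w'$ be the shortest element of $yW_{S[w]}$. Since ${}^wW_{S[w]}\subset W_S$, we have $w'=vw$ with $v\in W_S$, and so $S[w']=S[w]$. The roots in $S[w]$ stay positive under $w'$ by minimality. The other roots in $J$ stay positive because $v$ permutes $\Phi^+\setminus\Phi_S$.

\begin{stD} For $w\in W^J$, write $K=K(w)$ and $X_w=P_KwP_K$.

(1) $X_w=P_KwV$, and $X_w$ is the union of the $P_K$-conjugates of $BwB$.

(2) Every $x\in G$ is $P$-conjugate to an element of some $X_w$.

(3) If $p\in P$ and ${}^pX_{w'}$ meets $X_w$, then $w'=w$ and $p\in P_K$.
\end{stD}

We have $P_K=(P_K\cap L)V$ and ${}^w(P_K\cap L)\subset P_K$, so $X_w=P_KwV$. Also $X_w=U_K(L_Kw)U_K$, and $w$ normalizes $L_K$ and $B\cap L_K$. So (1) follows from 1.3(a).

For (2), consider the pairs $(S,w)$ such that $S[w]\subset S\subset J$ and $x$ is $P$-conjugate into $P_SwP_S$. There is one with $S=J$. Choose one with $S$ minimal, and conjugate $x$ into $P_Sw\subset BW_SwB$. By 1.6(c), $x\in Bw'P_{S'}$ with $S'=S[w]$ and $w'\in W^J\cap W_Sw$. As $S'[w']\subset S[w']=S'$, the pair $(S',w')$ is of the same kind. Hence $S'=S$, and 1.6(b) gives $x\in X_w$.

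For (3), let $K'=K(w')$. After changing $p$ within $P_KpP_{K'}$, we may assume that $p_1wp=pp_2w'$ with $p_1\in P_K$ and $p_2\in P_{K'}$. Let $P_S\subset P$ be the group generated by $P_K$, $P_{K'}$ and $p$. Let $p\in BuB$ with $u\in W_J$. Then $wp$ lies in $BwuB$ and in $P_Sw'\subset BW_Sw'B$, so $wu\in W_Sw'$. By 1.6(c) and the uniqueness of the factorization $W=W^JW_J$, we get $w\in W_Sw'$ and $u\in W_{S'}$, where $S'=S[w']=S[w]$. Since $S'$ contains $K$ and $K'$, we have $P_S\subset P_{S'}$. By 1.6(b), $S\subset K$. So $p\in P_K$ and $w'\in W_Kw=wW_K$, which forces $w'=w$. \qed

\begin{rmk} Lemma 1.7 is known; see \cite[section 3]{L3} and \cite[1.7, 1.10]{H2}. The descent on $S$ in (2) is a form of B\'edard's algorithm \cite{Be}. We included a proof so that no result on $G$-stable pieces has to be quoted. Lemma 1.5 is standard as well: compare \cite{Gu} for (1), \cite[Lemma 1.7]{H1} for (2), and \cite[1.21, 1.23]{L2} for (3).
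\end{rmk}

\subsection*{1.8} We now recall the varieties of \cite{H1}. For $g\in G$ and $Q={}^gP$, put $H_Q={}^g(AV)$. If $c\subset L\s$ is stable under conjugation by $L$, put $c_Q={}^g(cAV)$. Let $Z_J$ be the variety of triples $(Q,{}^xQ,xH_Q)$ with $Q$ conjugate to $P$ and $x\in G$. The group $G\sg$ acts on it by conjugating all three entries. With $[x]=(P,{}^xP,xAV)$, the $G$-stable pieces are the sets
\[
Z_{J;w}=G\cdot[BwB].
\]
Here $w$ runs over $W^J$, or alternatively over ${}^JW$. Define
\begin{align*}
\cz_{J,c}&=\{(Q,Q',h);\ h\in c_Q\cap c_{Q'}\},\\
\L_{J,c}&=\{(z,h);\ z=(Q,Q',\gamma)\in Z_J,\ h\in c_Q\cap c_{Q'},\ h\cdot z=z\},
\end{align*}
and let $\L_{J,c;w}$ be the part of $\L_{J,c}$ where $z\in Z_{J;w}$. For $A=\{1\}$ this is the notation of \cite{H1}. For $A=Z(L)^0$ we obtain the varieties written there with a prime.

For $g\in G$, the equality $g\cdot[x]=[x']$ means that $g\in P$ and ${}^gx\in x'AV$. So Lemma 1.7 gives:

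\smallskip
(a) The $Z_{J;w}$ with $w\in W^J$ partition $Z_J$, and $Z_{J;w}=G\cdot[P_Kw]$ with $K=K(w)$. For $x\in P_Kw$, we have $g\cdot[x]\in[P_Kw]$ if and only if $g\in P_K$.
\smallskip

Directly from the definitions:

\smallskip
(b) $([x],h)\in\L_{J,c}$ if and only if $h$ and $q=x\i hx$ lie in $P\s$ and satisfy $\pi(h)\in\pi(q)A$ and $\pi(q)\in cA$.

\subsection*{1.9} Fix a Steinberg fiber $\boa$ and $w\in W^J$ with $\L_{J,\boa;w}\ne\emptyset$. Put $K=K(w)$, $M=L_K$ and $N=U_K\cap L$.

Let $([x],h)\in\L_{J,\boa}$ with $x\in X_w$, and write $h=p\s$ with $p\in P$. Then ${}^hx\in xAV\subset X_w$, so ${}^pX_{\s(w)}$ meets $X_w$. Since $x\i hx\in hAV$, Lemma 1.7(3) shows:

\smallskip
(a) $\s(w)=w$, $\s(K)=K$, and both $h$ and $x\i hx$ lie in $P_K\s$.
\smallskip

In particular, $w$ normalizes $M$ and $M\s$. Put
\[
C=\{(y,m)\in Mw\times(\boa A\cap M\s);\ {}^ym\in mA\},
\]
and $V_w=V\cap{}^{w\i}P_K$. Since $w\Phi_K=\Phi_K$, both ${}^wN$ and ${}^wV_w$ lie in $U_K$.

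\begin{stE} $C$ has pure dimension $\dim M+\dim A-d(w)$.
\end{stE}

By Lemma 1.5(1), it suffices to treat the part $C_c$ of $C$ where $m\in cA$, for one $M$-class $c\subset\boa\cap M\s$ with $C_c\neq\emptyset$. Fix $m_0\in c$ and let
\[
\Gamma=\{(l,a,b)\in M\times A\times A;\ {}^{lw}(m_0a)=m_0b\}.
\]
The map $M\times\Gamma\to C_c$, $(g,l,a,b)\mapsto({}^g(lw),{}^g(m_0a))$, is surjective. Its fiber over $(y,m)$ is $\{(g,a);\ {}^gm_0\,a=m\}$. This is a coset of a stabilizer in $M\times A$, of dimension $\dim M+\dim A-\dim cA$.

The set $\Gamma$ is also a coset of a stabilizer. It consists of the elements that carry ${}^wm_0$ to $m_0$ under the action $(l,a,b)\cdot m={}^lm\cdot{}^wa\cdot b\i$. So it has pure dimension $\dim M+2\dim A-\dim(cA\,{}^wA)$. By Lemma 1.2, $C_c$ has pure dimension
\[
\dim M+\dim A+\dim cA-\dim(cA\,{}^wA).
\]
Now apply Lemma 1.5(3). \qed

\begin{stF} The set $F=\{(p,q)\in P_K\times D;\ ([pw],{}^{pw}q)\in\L_{J,\boa}\}$ is isomorphic to $C\times U_K\times V_w$.
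\end{stF}

Write $x=pw=uy$ with $u\in U_K$ and $y\in Mw$. By 1.9(a), we need only consider those $q$ for which $q$ and ${}^xq$ both lie in $P_K\s$. These are exactly the products
\[
q=vnm,\qquad v\in V_w,\quad n\in N,\quad m\in M\s,
\]
and the factors are unique. Then ${}^xq\in U_K\cdot{}^ym$. So for fixed $u,y,v,m$ we can write $\pi({}^xq)=f(n)\cdot{}^ym$ with $f:N\to N$. Also $\pi(q)=nm$. By 1.8(b) and Lemma 1.5(2),
\[
(p,q)\in F\iff (y,m)\in C\ \text{ and }\ f(n)=n.
\]

Let $R=NM=P_K\cap L$, and let $\theta$ be the endomorphism $g\mapsto\pi({}^wg)$ of $R$. Then $f(n)=a\,\theta(n)\,b$, where
\[
a=\pi(p\cdot{}^wv)\in R,\qquad b={}^wm\cdot\pi(p)\i\cdot({}^ym)\i\in R.
\]
We claim that $\theta^r(N)=\{1\}$, where $r$ is the order of $w$ in $W$. For $\beta\in\Phi_J^+$, the map $\theta$ sends the root subgroup of $\beta$ to that of $w\beta$ if $w\beta\in\Phi_J$, and kills it otherwise. If this root subgroup survives $\theta^r$, then the whole $w$-orbit of $\beta$ lies in $\Phi_J^+$. By 1.6(a), the union $S$ of the supports of the roots in this orbit satisfies $S\subset S[w]$. So $\beta\in\Phi_K$ by 1.6(b). As $N$ is generated by the root subgroups for $\Phi_J^+\setminus\Phi_K$, the claim follows.

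By Lemma 1.1, the equation $f(n)=n$ has the single solution $n=f^r(1)$, which is a regular function of $(u,y,v,m)$. Hence $(p,q)\mapsto((y,m),u,v)$ is the required isomorphism. \qed

\begin{stG} Let $\boa\subset L\s$ be a Steinberg fiber, and let $w$ lie in $W^J$ or in ${}^JW$. If $\L_{J,\boa;w}$ is nonempty, then $\s(w)=w$ and $\L_{J,\boa;w}$ has pure dimension $\dim G-d(w)$. In particular, its pure dimension is $\dim G$ when $A=\{1\}$.
\end{stG}

Suppose first that $w\in W^J$, and use the notation of 1.9. By 1.8(a), the map
\[
G\times F\to\L_{J,\boa;w},\qquad (g,p,q)\mapsto g\cdot([pw],{}^{pw}q),
\]
is surjective, and in each fiber $g$ runs over a coset of $P_K$. Given $g$, the element $p$ runs over a coset of $P_K\cap{}^w(AV)={}^w(AV_w)$, and $q$ is then determined. So all fibers have dimension $\dim P_K+\dim A+\dim V_w$. By Lemmas 1.10 and 1.11, $F$ has pure dimension $\dim P_K+\dim A+\dim V_w-d(w)$. Lemma 1.2 gives the result.

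The involution $(Q,Q',\gamma)\mapsto(Q',Q,\gamma\i)$ of $Z_J$ is equivariant and sends $[x]$ to $x\cdot[x\i]$. It therefore identifies $\L_{J,\boa;w}$ with $\L_{J,\boa;w\i}$. Since $d(w\i)=d(w)$, the case $w\in{}^JW$ follows. \qed

\begin{stH} Let $c$ be an $L$-class in $L\s$. For $w\in{}^JW\cap W^J$, let $\cz_{J,c;w}$ be the part of $\cz_{J,c}$ where $(Q,Q')$ is $G$-conjugate to $(P,{}^wP)$. If it is nonempty, then $\s(w)=w$ and
\[
\dim\cz_{J,c;w}\le\dim G-\dim L+\dim c+\dim A^\s-d(w).
\]
Consequently:

(1) $\dim\cz_{J,c}\le\dim G-\dim L+\dim c$ when $A=\{1\}$.

(2) $\dim\cz_{J,c}\le\dim G-\dim L+\dim c+\dim Z(L)^\s$ when $A=Z(L)^0$.
\end{stH}

Consider the $G$-equivariant map $\L_{J,c}\to\cz_{J,c}$ that forgets $\gamma$. By 1.8(b), its fiber over $(P,{}^xP,h)$ is the set of $lA\in L/A$ with $l\i\pi(x\i hx)l\in\pi(h)A$. Both $\pi(x\i hx)$ and $\pi(h)$ lie in the $(L\times A)$-orbit $cA$. So the fiber is nonempty, of dimension
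\[
\dim L-\dim cA=\dim L-\dim c-\dim A^\s,
\]
by Lemma 1.5(3) with $K=J$.

Let $\boa$ be the Steinberg fiber containing $c$. By 1.8(a), the preimage of $\cz_{J,c;w}$ is covered by the $\L_{J,\boa;w'}$ with $w'\in W^J\cap W_JwW_J$. By 1.6(c), $w'=vw$ with $v\in W_J$. If $\L_{J,\boa;w'}\ne\emptyset$, then $\s$ fixes $w'$. It then fixes the shortest element $w$ of the double coset, and hence $v$. Since $A\cdot{}^{w'}A={}^v(A\cdot{}^wA)$, we get $d(w')=d(w)$. By Proposition 1.12, the preimage has dimension at most $\dim G-d(w)$. Subtracting the fiber dimension gives the bound. \qed

\begin{rmk} (1) Proposition 1.12 and Corollary 1.13 are due to He \cite[Proposition 1.12, Corollary 1.14]{H1}, who sharpened the estimates that Lusztig had proved by induction on $\dim G$ \cite[Proposition 4.2(c),(d)]{L2}. For $A=Z(L)^0$, the term $d(w)$ vanishes only if $w$ normalizes $L$. Indeed, $d(w)=0$ forces $w$ to normalize $(A^\s)^0$, whose centralizer in $G$ is $L$.

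(2) The plan of reducing to commuting pairs in $L_K\sg$, and the passage from $\L_{J,c}$ to $\cz_{J,c}$, come from \cite{H1}, which builds on \cite{HL}. There the reduction goes through a chain of fibrations supplied by the structure theory of the pieces. That proof also uses a normal form for the elements of $D$, a description of its Steinberg fibers, and a study of commutators with central values. Here the fibrations are replaced by the formula $n=f^r(1)$ of Lemma 1.11, and the commutators by the two stabilizers in Lemma 1.10. The normal form in $D$ and the description of its Steinberg fibers are not needed, and one argument covers both choices of $A$. The stabilizer of a single point of a piece is described by an inductive method in \cite[Theorem 8.1]{PWZ}.

(3) The one deep input is 1.3(c), which \cite{H1} and \cite{L2} also use. For $D=G$ it is itself a consequence of Proposition 1.12: take $J=I$, $A=\{1\}$, and $\boa$ the unipotent variety.
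\end{rmk}

\begin{thebibliography}{PWZ}

\bibitem[Be]{Be} R. B\'edard, \emph{On the Brauer liftings for modular representations}, J. Algebra 93 (1985), 332--353.

\bibitem[Gu]{Gu} R. M. Guralnick, \emph{Intersections of conjugacy classes and subgroups of algebraic groups}, Proc. Amer. Math. Soc. 135 (2007), 689--693.

\bibitem[H1]{H1} X. He, \emph{$G$-stable pieces and Lusztig's dimension estimates}, arXiv:0708.3263.

\bibitem[H2]{H2} X. He, \emph{The $G$-stable pieces of the wonderful compactification}, Trans. Amer. Math. Soc. 359 (2007), 3005--3024.

\bibitem[HL]{HL} X. He and G. Lusztig, \emph{Singular supports for character sheaves on a group compactification}, arXiv:math/0511050.

\bibitem[L1]{L1} G. Lusztig, \emph{On the finiteness of the number of unipotent classes}, Invent. Math. 34 (1976), 201--213.

\bibitem[L2]{L2} G. Lusztig, \emph{Character sheaves on disconnected groups, I}, Represent. Theory 7 (2003), 374--403.

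\bibitem[L3]{L3} G. Lusztig, \emph{Parabolic character sheaves, I}, Mosc. Math. J. 4 (2004), 153--179.

\bibitem[PWZ]{PWZ} R. Pink, T. Wedhorn and P. Ziegler, \emph{Algebraic zip data}, Doc. Math. 16 (2011), 253--300.

\bibitem[Sp]{Sp} N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\end{thebibliography}

\end{document}
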